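\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\N{\mathbb N}\def\E{\mathbb E}\def\F{\mathbb F}
\def\P{\mathbb P}\def\HH{\mathbb H}
\def\Ac{\mathcal A}\def\Fc{\mathcal F}\def\Gc{\mathcal G}
\def\Vc{\mathcal V}\def\Wc{\mathcal W}\def\Rc{\mathcal R}
\def\PP{\mathscr P_2(\R^n)}\def\As{\Ac_{\rm step}}
\def\bJ{\mathbf J}\def\bV{\mathbf V}

\title{Randomized dynamic programming for McKean-Vlasov control:\\
a counterexample and a short proof of the corrected principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

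\begin{abstract}
We consider the randomized formulation of McKean-Vlasov control due to Bayraktar, Cosso and Pham. Their main theorem, the randomized dynamic programming principle, is false as stated: each of its two inequalities can fail, even for a Dirac initial law. We correct the continuation value and prove the resulting principle under fewer assumptions and at arbitrary random times. Without mean-field interaction it reduces to the stated one. We also prove their two other main theorems at full strength, namely the equality of the original and randomized values and the Feynman-Kac representation. The proofs rest on an explicit formula for the minimal solution of the constrained backward equation, whose jump component is zero. They use no penalization, martingale representation or time change.
\end{abstract}

\section{Introduction}

This paper is about the randomization method for controlled McKean-Vlasov equations. Let $B$ be a Brownian motion, $\xi$ an independent random variable with law $\pi$, and $\alpha$ a control adapted to $B$. The state consists of a population variable $Z$ and a tagged particle $X$, driven by the same noise and the same control:
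\begin{align}
dZ_r &= b(r,Z_r,\P_{Z_r},\alpha_r)\,dr+\sigma(r,Z_r,\P_{Z_r},\alpha_r)\,dB_r, \label{Z}\\
dX_r &= b(r,X_r,\P_{Z_r},\alpha_r)\,dr+\sigma(r,X_r,\P_{Z_r},\alpha_r)\,dB_r. \label{X}
\end{align}
Here $\P_{Z_r}$ is the law of $Z_r$. Starting from $(X_t,Z_t)=(x,\xi)$, one maximizes
\begin{equation}\label{gain}
\E\bigg[\int_t^T f(r,X_r,\P_{Z_r},\alpha_r)\,dr+g(X_T,\P_{Z_T})\bigg],
\end{equation}
and the supremum is denoted by $V(t,x,\pi)$.

Bayraktar, Cosso and Pham \cite{BCP} replace $\alpha$ by a process $\bar I$ built from an independent Poisson measure $\mu$, and optimize over the intensity $\nu$ of $\mu$. Let $(\bar X,\bar Z)$ be the resulting state and $\bar m_r$ the conditional law of $\bar Z_r$ given $\mu$. They state three main theorems, which we number as in their arXiv text. The randomized problem has value $V$ (Theorem 3.1). This value is represented by a backward stochastic differential equation (BSDE) with constrained jumps (Theorem 4.1). Finally, their principal result (Theorem 5.1) is the randomized dynamic programming principle: for $t\le s\le T$,
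\begin{equation}\label{stated}
V(t,x,\pi)=\sup_{\nu}\E^\nu\bigg[\int_t^s\E\big[f(r,\bar X_r,\bar m_r,\bar I_r)\big]dr+\E\big[V(s,\bar X_s,\bar m_s)\big]\bigg],
\end{equation}
where $\E$ integrates out $(B,\xi)$ and $\E^\nu$ integrates out $\mu$.

The randomization method goes back to Bouchard \cite{Bou} and was developed in \cite{KP,FP,BCFP}; Fuhrman \cite{Fuh} gives a simplified account. Its usual proofs compare the two values by constructing point processes on auxiliary spaces, and solve the BSDE by penalization. This is the route of \cite{BCP}. The closest later work is that of Denkert, Kharroubi and Pham \cite{DKP}. They obtain, also by penalization, a randomized principle for a different problem, with common noise, no tagged particle, and controls that observe $\xi$. They also give an example, with a non-Dirac initial law, against the disintegration formula in Proposition 2.2 of \cite{BCP}. We know of no earlier counterexample to \eqref{stated} itself. For dynamic programming without randomization, see \cite{DPT,CGKPR}.

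Our first result is that \emph{formula \eqref{stated} is false} under the assumptions of \cite{BCP} (Proposition \ref{P:false}), so that no proof of it at full strength can exist. Our main result, Theorem \ref{T:DPP}, is the correct version. In it, $\E[V(s,\bar X_s,\bar m_s)]$ is replaced by the value of the problem restarted from the pair of random variables $(\bar X_s,\bar Z_s)$. Corollary \ref{C:laws} expresses this value as a function of a law, and recovers \eqref{stated} when there is no interaction. Theorems 3.1 and 4.1 of \cite{BCP} are true, and we prove them as stated.

The simplification comes from one observation. Once the path of $\mu$ is fixed, $\bar I$ is an ordinary control. Let $S_s$ be the best total gain still attainable after following this control up to time $s$. Then $S$ is nonincreasing, starts at $V$, and ends at the realized gain. The minimal solution of the BSDE is $S$ minus the accumulated reward, and the dynamic programming principle follows from $S_T\le S_s\le S_t$. Only deterministic intensities are needed. The argument uses the absence of common noise, so it does not replace that of \cite{DKP} in their setting.

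Several ingredients are borrowed. Freezing the Poisson path, and raising an intensity to force a prescribed mark, occur in \cite{FP,BCFP,BCP}. Dynamic programming with random variables as states is as in \cite[Theorem 3.4]{CGKPR}. The process $S$ is a conditional essential supremum in the sense of \cite{BCJ}. For optimal stopping, a constrained BSDE is solved explicitly in terms of a reflected one in \cite{FPZ}. Laws of conditional laws serve as states in \cite{GZ}. No lemma or theorem of \cite{BCP} is used below.

Section \ref{S:form} fixes the setting. Section \ref{S:rand} proves the equality of the two values, and Section \ref{S:FK} solves the BSDE. Section \ref{S:DPP} contains the counterexamples and the corrected principle. Appendix \ref{A:stab} proves a standard stability lemma. Appendix \ref{A:law} describes the continuation value and is not needed for the three theorems.

\section{Formulation of the McKean-Vlasov control problem}\label{S:form}

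\subsection{Notations and assumptions}

The complete probability space $(\Omega,\Fc,\P)$ carries a $d$-dimensional Brownian motion $B$, with completed filtration $\F^B=(\Fc^B_r)_r$, and a $\sigma$-algebra $\Gc$ independent of $B$. We write $\PP$ for the laws with finite second moment, $\Wc_2$ for the Wasserstein distance, and $\|\pi\|_2=\Wc_2(\pi,\delta_0)$. Each $\pi\in\PP$ is assumed to be the law of a $\Gc$-measurable variable.

The action space $A$ is Polish, with a metric $\rho<1$. The set $\Ac$ of $\F^B$-progressive $A$-valued processes on $[0,T]$, identified up to $d\P\,dr$-null sets, carries Krylov's metric
\[
\tilde\rho(\alpha,\beta)=\E\int_0^T\rho(\alpha_r,\beta_r)\,dr .
\]
This space is separable, and the step controls, which take finitely many values and are constant between the points of a finite deterministic grid, are dense in it \cite[Lemma 3.2.6]{Kry}. We denote by $\alpha\oplus_s\beta$ the control equal to $\alpha$ on $[0,s)$ and to $\beta$ on $[s,T]$. Clearly
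\begin{equation}\label{concat}
\tilde\rho(\alpha\oplus_s\beta,\ \alpha\oplus_{s'}\beta')\le|s-s'|+\tilde\rho(\beta,\beta').
\end{equation}

The Borel functions $b,\sigma,f$ on $[0,T]\times\R^n\times\PP\times A$ and $g$ on $\R^n\times\PP$ take values in $\R^n$, $\R^{n\times d}$, $\R$ and $\R$. Throughout, we impose the first assumption of \cite{BCP}.

\medskip\noindent\textbf{(A1)} The functions $b(r,\cdot)$, $\sigma(r,\cdot)$, $f(r,\cdot)$, for each $r$, and $g$ are continuous. The functions $b,\sigma$ are Lipschitz in $(x,\pi)$ and bounded at $(0,\delta_0)$, uniformly in $(r,a)$. For some $p>0$ and some continuous $h$,
\[
|f(r,x,\pi,a)|+|g(x,\pi)|\le h(\|\pi\|_2)(1+|x|^p).
\]

Formula \eqref{stated} is asserted in \cite{BCP} under a further assumption \textbf{(A2)}: for each $r$, the functions $f(r,\cdot,\cdot,a)$ and $g$ are bounded and uniformly continuous on bounded sets, uniformly in $a$. Our counterexamples satisfy (A2), and our proofs do not need it.

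\subsection{The control problem with random initial data}

Put $q=p+2$ and
\[
\HH_s=L^q(\Fc^B_s;\R^n)\times L^2(\Fc^B_s\vee\Gc;\R^n).
\]
For $(\eta,\zeta)\in\HH_s$ and $\alpha\in\Ac$, the standard Lipschitz theory (see \cite[Section 4.2]{CD}) gives a unique solution of \eqref{Z}--\eqref{X} on $[s,T]$ with $(X_s,Z_s)=(\eta,\zeta)$. It satisfies $(X_r,Z_r)\in\HH_r$ and
\begin{equation}\label{moments}
\big\|\sup_r|X_r|\big\|_{L^q}+\big\|\sup_r|Z_r|\big\|_{L^2}\le C\big(1+\|\eta\|_{L^q}+\|\zeta\|_{L^2}\big),
\end{equation}
with $C$ independent of $s,\eta,\zeta,\alpha$. Let $\bJ(s,\eta,\zeta,\alpha)$ be the gain \eqref{gain} of this solution over $[s,T]$, and set
\[
\bV(s,\eta,\zeta)=\sup_{\alpha\in\Ac}\bJ(s,\eta,\zeta,\alpha).
\]

\begin{Lemma}\label{L:stab}
The map $\bJ(s,\cdot)$ is continuous on $\HH_s\times\Ac$. For fixed $(\eta,\zeta)$ it is bounded on $\Ac$.
\end{Lemma}
\begin{proof}
This is proved in Appendix \ref{A:stab}.
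\end{proof}

From now on we fix $(t,x,\pi)$ and a $\Gc$-measurable $\xi$ with law $\pi$, and write $J(\alpha)=\bJ(t,x,\xi,\alpha)$. Thus
\[
V(t,x,\pi)=\sup_{\alpha\in\Ac}J(\alpha)=\bV(t,x,\xi).
\]
The function $J$ is bounded and continuous, and does not depend on the values of $\alpha$ before $t$.

\section{The randomized McKean-Vlasov control problem}\label{S:rand}

We recall the construction of \cite{BCP}. Let $\As$ be a countable dense subset of $\Ac$. (A particular family of step controls is chosen there; the choice plays no role.) Let $\lambda$ be a finite measure carried by $\As$, with full support. The set
\[
D=\{\beta\in\As:\lambda(\{\beta\})>0\}
\]
meets every nonempty open set, so it is countable and dense in $\Ac$.

On a second complete space $(\Omega^1,\Fc^1,\P^1)$, let $\mu=\sum_{j\ge1}\delta_{(T_j,\alpha^j)}$ be a Poisson measure on $\R_+\times\Ac$ with intensity $dr\,\lambda(d\alpha)$ and completed filtration $\F^\mu=(\Fc_r^\mu)_r$. Set $T_0=0$, fix $\alpha^0\in\As$, and define
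\[
\bar I_r(\omega,\omega^1)=\big(\alpha^j(\omega^1)\big)_r(\omega)\qquad\text{for }T_j(\omega^1)\le r<T_{j+1}(\omega^1),\quad r\le T.
\]
On $(\Omega\times\Omega^1,\P\otimes\P^1)$, the randomized state is the continuous adapted solution of
\begin{equation}\label{randstate}
\begin{aligned}
d\bar Z_r&=b(r,\bar Z_r,\bar m_r,\bar I_r)\,dr+\sigma(r,\bar Z_r,\bar m_r,\bar I_r)\,dB_r,&\bar Z_t&=\xi,\\
d\bar X_r&=b(r,\bar X_r,\bar m_r,\bar I_r)\,dr+\sigma(r,\bar X_r,\bar m_r,\bar I_r)\,dB_r,\qquad&\bar X_t&=x,
\end{aligned}
\end{equation}
where $\bar m_r$ is the conditional law of $\bar Z_r$ given $\Fc^\mu_r$. The symbol $\E$ always integrates over $\omega$ alone, so
\[
F_r=\E\big[f(r,\bar X_r,\bar m_r,\bar I_r)\big],\qquad G=\E\big[g(\bar X_T,\bar m_T)\big]
\]
are random variables on $\Omega^1$.

Let $\Vc$ be the set of $\F^\mu$-predictable positive fields $\nu_r(\alpha)$ that are bounded and bounded away from zero. Each $\nu\in\Vc$ defines a probability $\P^\nu$, equivalent to $\P^1$, by
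\[
\frac{d\P^\nu}{d\P^1}=\exp\bigg(\int_0^T\!\!\int_\Ac\ln\nu_r(\alpha)\,\mu(dr\,d\alpha)-\int_0^T\!\!\int_\Ac(\nu_r(\alpha)-1)\,\lambda(d\alpha)\,dr\bigg).
\]
The randomized value is
\[
V^\Rc(t,x,\pi)=\sup_{\nu\in\Vc}\E^\nu\bigg[\int_t^TF_r\,dr+G\bigg].
\]
We use two textbook facts about $\mu$ \cite[Chapters II and III]{JS}. First, if $\nu$ is deterministic, then under $\P^\nu$ the measure $\mu$ is Poisson on $[0,T]\times\Ac$ with intensity $\nu_r(\alpha)\,dr\,\lambda(d\alpha)$. Second, for every predictable field $H\ge0$,
\begin{equation}\label{comp}
\E^1\int_t^T\!\!\int_\Ac H_r(\alpha)\,\mu(dr\,d\alpha)=\E^1\int_t^T\!\!\int_\Ac H_r(\alpha)\,\lambda(d\alpha)\,dr .
\end{equation}

For fixed $\omega^1$, the process $I(\omega^1):=\bar I(\cdot,\omega^1)$ is a finite concatenation of controls at deterministic times, so it belongs to $\Ac$. Moreover, $I\oplus_s\beta$ is an $\Fc^\mu_s$-measurable random element of $\Ac$ for each $\beta\in\Ac$. Indeed, $\Ac$ is separable, and the distance from $I\oplus_s\beta$ to any fixed control is a measurable function of the points of $\mu$ up to time $s$.

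\begin{Lemma}\label{L:freeze}
For $\P^1$-a.e.\ $\omega^1$, the pair $(\bar X,\bar Z)(\cdot,\omega^1)$ is the solution of \eqref{Z}--\eqref{X} starting from $(x,\xi)$ at time $t$ with control $I(\omega^1)$. In particular $F$ is bounded and $\F^\mu$-progressive, and
\begin{equation}\label{JI}
\int_t^TF_r\,dr+G=J(I),\qquad\P^1\text{-a.s.}
\end{equation}
\end{Lemma}
\begin{proof}
Take a version of $(\bar X,\bar Z)$ that is predictable for the product filtration $((\Fc^B_r\vee\Gc)\otimes\Fc^\mu_r)_r$. By Fubini's theorem, we may take for $\bar m_r(\omega^1)$ the $\P$-law of $\bar Z_r(\cdot,\omega^1)$.

For a square-integrable progressive $H$ on the product space, the section of $\int H\,dB$ at $\omega^1$ is $\int H(\cdot,\omega^1)\,dB$, for a.e.\ $\omega^1$. This is evident for elementary $H$, and extends by the It\^o isometry, Fubini's theorem and passage to a subsequence. Hence almost every section of \eqref{randstate} is the system \eqref{Z}--\eqref{X} with control $I(\omega^1)$, and uniqueness gives the first claim. The others follow from it, by \eqref{moments} and Fubini's theorem.
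\end{proof}

The next lemma steers the randomized control to any $\beta\in D$ from any time $s$ on.

\begin{Lemma}\label{L:steer}
Let $s\in[t,T]$ and $\beta\in D$. For $k\ge1$ define $\nu^k\in\Vc$ by
\[
\nu^k_r(\alpha)=\begin{cases}1,&r\le s,\\ k,&r>s,\ \alpha=\beta,\\ 1/k,&r>s,\ \alpha\ne\beta.\end{cases}
\]
Then $\P^{\nu^k}=\P^1$ on $\Fc^\mu_s$, and $\E^{\nu^k}[J(I)\,|\,\Fc^\mu_s]\to J(I\oplus_s\beta)$ a.s.\ as $k\to\infty$.
\end{Lemma}
\begin{proof}
The first claim and the case $s=T$ are immediate. For $0<\delta<T-s$, let $\Gamma$ be the event that $\mu$ has a point with mark $\beta$ during $(s,s+\delta]$ and no point with another mark during $(s,T]$. Under $\P^{\nu^k}$ this event is independent of $\Fc^\mu_s$, and
\[
\P^{\nu^k}(\Gamma)\ge\big(1-e^{-k\delta\lambda(\{\beta\})}\big)\,e^{-T\lambda(\Ac)/k}\longrightarrow1 .
\]
On $\Gamma$ the controls $I$ and $I\oplus_s\beta$ agree outside $[s,s+\delta]$, so their distance is less than $\delta$. Put
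\[
w_\delta(\gamma)=\sup\{|J(\alpha)-J(\gamma)|:\tilde\rho(\alpha,\gamma)<\delta\}.
\]
This function of $\gamma$ is lower semicontinuous, hence Borel, and
\[
\big|\E^{\nu^k}[J(I)\,|\,\Fc^\mu_s]-J(I\oplus_s\beta)\big|\le w_\delta(I\oplus_s\beta)+2\,\P^{\nu^k}(\Gamma^c)\sup|J| .
\]
Let $k\to\infty$, then let $\delta\to0$ along a sequence and use the continuity of $J$.
\end{proof}

\begin{Theorem}\label{T:equiv}
Under {\bf(A1)}, $V^\Rc(t,x,\pi)=V(t,x,\pi)$.
\end{Theorem}
\begin{proof}
By \eqref{JI}, $V^\Rc=\sup_\nu\E^\nu[J(I)]\le V$. For $\beta\in D$ we have $J(I\oplus_t\beta)=J(\beta)$. Lemma \ref{L:steer} with $s=t$ and bounded convergence under $\P^1$ give $\E^{\nu^k}[J(I)]\to J(\beta)$. Therefore $V^\Rc\ge\sup_DJ=V$.
\end{proof}

\section{Feynman-Kac representation: an explicit solution}\label{S:FK}

The randomized equation of \cite{BCP} is the following BSDE on $(\Omega^1,\F^\mu,\P^1)$:
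\begin{equation}\label{BSDE}
\begin{cases}
\displaystyle Y_s=G+\int_s^TF_r\,dr+K_T-K_s-\int_{(s,T]}\int_\Ac U_r(\alpha)\,\mu(dr\,d\alpha),\quad s\in[t,T],\\[2mm]
U\le0,\qquad d\P^1\,dr\,\lambda(d\alpha)\text{-a.e.}
\end{cases}
\end{equation}
In a solution $(Y,U,K)$, the process $Y$ is c\`adl\`ag and adapted, with $\E^1\sup_s|Y_s|^2<\infty$. The field $U$ is predictable and belongs to $L^2(d\P^1dr\,d\lambda)$. The process $K$ is c\`adl\`ag, predictable and nondecreasing, with $K_t=0$ and $K_T\in L^2$. A solution is \emph{minimal} if $Y\le Y'$ for every solution $(Y',U',K')$.

We solve \eqref{BSDE} by means of the process
\begin{equation}\label{S}
S_s=\sup_{\beta\in\Ac}J(I\oplus_s\beta)=\sup_{\beta\in D}J(I\oplus_s\beta),\qquad s\in[t,T].
\end{equation}
The suprema are taken for each $\omega^1$. They agree by \eqref{concat} and the continuity of $J$.

\begin{Lemma}\label{L:S}
\textup{(i)} The process $S$ is bounded, predictable, nonincreasing and right-continuous, with $S_t=V(t,x,\pi)$ and $S_T=J(I)$.

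\textup{(ii)} If $M$ is $\Fc^\mu_s$-measurable and $M\ge J(I)$ a.s., then $M\ge S_s$ a.s.
\end{Lemma}
\begin{proof}
(i) Boundedness and the values at $t$ and $T$ are clear. For $s\le s'$ we have $I\oplus_{s'}\beta=I\oplus_s(I\oplus_{s'}\beta)$, so the first expression in \eqref{S} shows that $S$ is nonincreasing. By \eqref{concat}, the second expression is a countable supremum of continuous adapted processes. Hence $S$ is predictable and has lower semicontinuous paths. A nonincreasing lower semicontinuous function is right-continuous.

(ii) Since $\P^\nu$ is equivalent to $\P^1$, we have $M\ge\E^\nu[J(I)\,|\,\Fc^\mu_s]$ a.s.\ for every $\nu\in\Vc$. Lemma \ref{L:steer} gives $M\ge J(I\oplus_s\beta)$ a.s.\ for each $\beta$ in the countable set $D$.
\end{proof}

\begin{Theorem}\label{T:FK}
Under {\bf(A1)}, equation \eqref{BSDE} has a unique minimal solution, namely
\begin{equation}\label{explicit}
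Y_s=S_s-\int_t^sF_r\,dr,\qquad U=0,\qquad K_s=S_t-S_s .
\end{equation}
Moreover, for every random variable $\tau\colon\Omega^1\to[t,T]$,
\begin{equation}\label{DPPY}
V(t,x,\pi)=Y_t=\sup_{\nu\in\Vc}\E^\nu\bigg[\int_t^\tau F_r\,dr+Y_\tau\bigg].
\end{equation}
\end{Theorem}
\begin{proof}
\emph{Existence.} By Lemma \ref{L:S}(i), the triple \eqref{explicit} has the required regularity. It satisfies \eqref{BSDE} because $S_T=\int_t^TF_r\,dr+G$, by \eqref{JI}.

\emph{Minimality.} Let $(Y',U',K')$ be a solution. By \eqref{comp} with $H=(U')^+$, almost surely $U'\le0$ at all points of $\mu$ in $(t,T]$. As $K'$ is nondecreasing, \eqref{BSDE} and \eqref{JI} give
\[
Y'_s+\int_t^sF_r\,dr\ge J(I)\quad\text{a.s.}
\]
The left side is $\Fc^\mu_s$-measurable, so $Y'_s\ge Y_s$ a.s.\ by Lemma \ref{L:S}(ii). By right-continuity this holds for all $s$ simultaneously.

\emph{Uniqueness.} We use the usual predictability argument (see \cite{EK}). If $(Y',U',K')$ is also minimal, then $Y'=Y$, and so $K'_s-K_s=\int_{(t,s]}\int_\Ac U'\,d\mu$. Thus $U'$ coincides, at the points of $\mu$, with the jump process $\Delta(K'-K)$. The latter is predictable and vanishes at all but countably many times. Applying \eqref{comp} twice,
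\[
\E^1\int_t^T\!\!\int_\Ac|U'_r(\alpha)|\,\lambda(d\alpha)\,dr=\lambda(\Ac)\,\E^1\int_t^T|\Delta(K'-K)_r|\,dr=0 .
\]
Hence $U'=0$ and $K'=K$.

\emph{Proof of \eqref{DPPY}.} We have $Y_t=S_t=V(t,x,\pi)$. The bracket in \eqref{DPPY} equals $S_\tau$, and
\[
J(I)=S_T\le S_\tau\le S_t=V(t,x,\pi).
\]
Apply $\sup_\nu\E^\nu$ and use Theorem \ref{T:equiv}.
\end{proof}

\section{Randomized dynamic programming principle}\label{S:DPP}

It remains to identify $Y_s$ in \eqref{DPPY}. Lemma 5.3 of \cite{BCP} asserts that $Y_s=\E[V(s,\bar X_s,\bar m_s)]$, which would give \eqref{stated}. We first show that this fails, and then give the correct identification.

\subsection{Two counterexamples}

Take $n=d=1$, $T=2$, $A=[-1,1]$, and
\[
b(r,x,\pi,a)=a\,1_{[1,2]}(r),\qquad\sigma(r,x,\pi,a)=1_{[0,1)}(r),\qquad f=0 .
\]
Let $c=\E|B_1|>0$.

\begin{Proposition}\label{P:false}
Let $(t,x,\pi)=(0,0,\delta_0)$ and $s=1$. Assumptions {\bf(A1)} and {\bf(A2)} hold in both of the following cases.
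\begin{itemize}
\item[\textup{(i)}] If $g(y,m)=y\int z\,m(dz)$, the left side of \eqref{stated} is $1$ and the right side is $1+c$.
\item[\textup{(ii)}] If $g(y,m)=\operatorname{Var}(m)$, the left side of \eqref{stated} is $2+2c$ and the right side is $2$.
\end{itemize}
\end{Proposition}
\begin{proof}
The mean of $m$ and $\|m\|_2$ are $1$-Lipschitz for $\Wc_2$, so both functions $g$ are Lipschitz on bounded sets. Their absolute values are at most $|y|\,\|m\|_2$ and $\|m\|_2^2$, respectively. The conditions on $b,\sigma,f$ are evident.

The control has no effect before time $1$. Hence $\bar X_1=\bar Z_1=B_1$, and $\bar m_1$ is the standard normal law $\gamma$. The right side of \eqref{stated} is therefore $\E[V(1,B_1,\gamma)]$.

For $\alpha\in\Ac$ put $u=\int_1^2\alpha_r\,dr\in[-1,1]$. Starting from $(0,0,\delta_0)$, we have $X_2=Z_2=B_1+u$. Starting from $(1,y,\gamma)$, we have $X_2=y+u$ and $Z_2=\xi+u$, where $\xi$ has law $\gamma$ and is independent of $B$, hence of $u$.

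(i) The mean $v=\E[u]$ ranges over $[-1,1]$. Thus
\[
V(0,0,\delta_0)=\max_{|v|\le1}v^2=1,\qquad V(1,y,\gamma)=\max_{|v|\le1}(y+v)v=1+|y| .
\]

(ii) We have
\[
\operatorname{Var}(B_1+u)\le\E[(|B_1|+1)^2]=2+2c,\qquad\operatorname{Var}(\xi+u)=1+\operatorname{Var}(u)\le2 .
\]
Both bounds are attained by taking $\alpha_r=\operatorname{sign}(B_1)$ on $[1,2]$. Thus $V(0,0,\delta_0)=2+2c$ and $V(1,y,\gamma)=2$.
\end{proof}

\begin{Remark}
The examples correspond to two separate gaps in \cite{BCP}. In (i), the quantity $\E[V(s,\bar X_s,\bar m_s)]$ lets each realization of the tagged particle choose its own control for the whole population. The gap is the last equality of their (5.9), where a supremum over $\nu$ is exchanged with a sum over events that depend on $B$. In (ii), restarting from the law $\bar m_s$ makes the population independent of $B$, so the controller forgets what it knew. The gap is the flow identity for conditional laws in the proof of their Lemma 5.2.
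\end{Remark}

\begin{Remark}
The discontinuity in time is inessential. One may take $b=a\,\theta_1(r)$ and $\sigma=\theta_0(r)$, with smooth $\theta_0,\theta_1\ge0$ supported in $[0,1]$ and $[1,2]$ and $\int\theta_0^2=\int\theta_1=1$. The proof is the same, with $\int_0^1\theta_0\,dB$ in place of $B_1$. Nor can \eqref{stated} be repaired by putting another function of $(s,\bar X_s,\bar m_s)$ on its right side: the case $s=t$ forces that function to be $V$.
\end{Remark}

\subsection{The corrected principle}

By Lemma \ref{L:freeze}, for a.e.\ $\omega^1$ the pair of sections $(\bar X_s(\cdot,\omega^1),\bar Z_s(\cdot,\omega^1))$ belongs to $\HH_s$ for all $s$. We write $\bV(s,\bar X_s,\bar Z_s)$ for the function of $\omega^1$ obtained by evaluating $\bV(s,\cdot)$ at this pair.

\begin{Theorem}\label{T:DPP}
Under {\bf(A1)}, almost surely $Y_s=\bV(s,\bar X_s,\bar Z_s)$ for all $s\in[t,T]$. Consequently, for every random variable $\tau\colon\Omega^1\to[t,T]$,
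\begin{equation}\label{DPP}
V(t,x,\pi)=\sup_{\nu\in\Vc}\E^\nu\bigg[\int_t^\tau\E\big[f(r,\bar X_r,\bar m_r,\bar I_r)\big]dr+\bV(\tau,\bar X_\tau,\bar Z_\tau)\bigg].
\end{equation}
\end{Theorem}
\begin{proof}
Let $(X^\alpha,Z^\alpha)$ be the state starting from $(x,\xi)$ at time $t$ with control $\alpha$. By uniqueness, the state controlled by $\alpha\oplus_s\beta$ equals $(X^\alpha,Z^\alpha)$ up to time $s$. Afterwards it is the state starting from $(X^\alpha_s,Z^\alpha_s)$ with control $\beta$. Hence
\[
J(\alpha\oplus_s\beta)=\E\int_t^sf(r,X^\alpha_r,\P_{Z^\alpha_r},\alpha_r)\,dr+\bJ(s,X^\alpha_s,Z^\alpha_s,\beta).
\]
Take the supremum over $\beta\in\Ac$ and put $\alpha=I(\omega^1)$. Lemma \ref{L:freeze} gives
\[
S_s=\int_t^sF_r\,dr+\bV(s,\bar X_s,\bar Z_s)
\]
for all $s$, outside a single $\P^1$-null set. This is the first claim, and it shows that the last term of \eqref{DPP} is measurable. Formula \eqref{DPP} is now \eqref{DPPY}.
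\end{proof}

We finally describe what the continuation value depends on. For $(\eta,\zeta)\in\HH_s$, let $\Lambda_s(\eta,\zeta)$ be the law on $\R^n\times\PP$ of the pair $(\eta,\P(\zeta\in\cdot\,|\,\Fc^B_s))$. The second component records what the controller knows about the population variable.

\begin{Proposition}\label{P:law}
Assume {\bf(A1)}.
\begin{itemize}
\item[\textup{(i)}] There is a function $\mathscr V$ such that $\bV(s,\eta,\zeta)=\mathscr V(s,\Lambda_s(\eta,\zeta))$ for all $s$ and $(\eta,\zeta)\in\HH_s$.
\item[\textup{(ii)}] If $b,\sigma,f,g$ do not depend on the measure, then $\bV(s,\eta,\zeta)=\E[V(s,\eta,\P_\zeta)]$.
\end{itemize}
\end{Proposition}
\begin{proof}
This is proved in Appendix \ref{A:law}.
\end{proof}

Since $\Lambda_t(x,\xi)=\delta_{(x,\pi)}$, substitution in \eqref{DPP} gives the following.

\begin{Corollary}\label{C:laws}
Under {\bf(A1)}, for $t\le s\le T$,
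\[
V(t,x,\pi)=\mathscr V(t,\delta_{(x,\pi)})=\sup_{\nu\in\Vc}\E^\nu\bigg[\int_t^sF_r\,dr+\mathscr V\big(s,\Lambda_s(\bar X_s,\bar Z_s)\big)\bigg].
\]
If $b,\sigma,f,g$ do not depend on the measure, then \eqref{stated} holds.
\end{Corollary}

\begin{Remark}
If $\pi=\delta_x$, then $\bar X=\bar Z$, and $\Lambda_s(\bar X_s,\bar Z_s)$ is the image of $\bar m_s$ under $y\mapsto(y,\delta_y)$. The continuation value is then a function of $(s,\bar m_s)$ alone, as in the usual mean-field theory \cite{DPT,CGKPR,DKP}. By Proposition \ref{P:false}, this function is in general not $\int V(s,y,\bar m_s)\,\bar m_s(dy)$.
\end{Remark}

\appendix

\section{Proof of the stability lemma}\label{A:stab}

Boundedness follows from \eqref{moments} and (A1). Let $(\eta_k,\zeta_k,\alpha^k)\to(\eta,\zeta,\alpha)$ in $\HH_s\times\Ac$, with states $(X^k,Z^k)$ and $(X,Z)$. Write $\phi=(b,\sigma)$. Since $\Wc_2(\P_{Z^k_r},\P_{Z_r})^2\le\E|Z^k_r-Z_r|^2$, the inequalities of Doob and Gronwall give
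\begin{multline*}
\E\sup_r\big(|X^k_r-X_r|^2+|Z^k_r-Z_r|^2\big)\le C\,\E\big[|\eta_k-\eta|^2+|\zeta_k-\zeta|^2\big]\\
+C\sum_{R\in\{X,Z\}}\E\int_s^T\big|\phi(r,R_r,\P_{Z_r},\alpha^k_r)-\phi(r,R_r,\P_{Z_r},\alpha_r)\big|^2dr .
\end{multline*}
As $\alpha^k\to\alpha$ in $d\P\,dr$-measure and $\phi$ is continuous in $a$, the last integrand tends to zero in measure. It is dominated by $C(1+|R_r|^2+\E|Z_r|^2)$. So the right side tends to zero.

By continuity, $f(r,X^k_r,\P_{Z^k_r},\alpha^k_r)$ and $g(X^k_T,\P_{Z^k_T})$ then converge in measure to the corresponding quantities for $(X,Z,\alpha)$. By \eqref{moments} and (A1) they are bounded in $L^{q/p}$, and $q/p>1$. Hence they converge in $L^1$, which proves Lemma \ref{L:stab}. \qed

\medskip
The same proof applies on any probability space and for any filtration in which $B$ is a Brownian motion and to which the initial data and controls are adapted.

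\section{Proof of Proposition \ref{P:law}}\label{A:law}

Part (ii) is the classical conditioning argument. Part (i) is a variant of the law invariance results of \cite{DPT,CGKPR,GZ}.

\medskip\noindent\textbf{Step 1.} \emph{A dense class of controls.}
Let $B^s=B_{\cdot\vee s}-B_s$. Let $\Ac^s\subset\Ac$ consist of the controls that are progressive for the filtration of $B^s$, and fix a dense sequence $(\beta^i)_{i\in\N}$ in $\Ac^s$. An \emph{index} is an $\Fc^B_s$-measurable variable $\iota$ taking finitely many values in $\N$. Let $\beta^\iota$ be the control that is constant before $s$ and equals $\beta^i$ on $[s,T]\times\{\iota=i\}$. We claim that
\begin{equation}\label{index}
\bV(s,\eta,\zeta)=\sup_\iota\bJ(s,\eta,\zeta,\beta^\iota).
\end{equation}

By Lemma \ref{L:stab}, it suffices to approximate on $[s,T]$ a step control whose grid contains $s$. Its value at a grid point $r\ge s$ is a finite-valued variable, measurable for $\Fc^B_s\vee\sigma(B^s_u,u\le r)$. Outside an event of arbitrarily small probability, it equals a variable measurable for $\mathcal C\vee\sigma(B^s_u,u\le r)$, where $\mathcal C\subset\Fc^B_s$ is a finite $\sigma$-algebra. One $\mathcal C$ serves for all the grid points. On each atom of $\mathcal C$, the modified control agrees on $[s,T]$ with an element of $\Ac^s$, which we approximate by some $\beta^i$. This proves \eqref{index}.

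\medskip\noindent\textbf{Step 2.} \emph{Proof of \textup{(ii)}.}
Here the gain does not depend on $\zeta$. Put $j_i(y)=\bJ(s,y,0,\beta^i)$. These functions are continuous, and $|j_i(y)|\le C(1+|y|^p)$ by \eqref{moments}.

Suppose that $\eta$ takes finitely many values. On $\{\eta=y,\iota=i\}$, the process $X$ coincides with the one starting from $y$ with control $\beta^i$. That process and $\beta^i$ are jointly independent of $\Fc^B_s$. Therefore
\[
\bJ(s,\eta,\zeta,\beta^\iota)=\E[j_\iota(\eta)],
\]
and this extends to all $\eta$ by approximation in $L^q$ and Lemma \ref{L:stab}. Choose for $\iota$ the first maximizer of $j_i(\eta)$ among $i\le N$, and let $N\to\infty$. With \eqref{index}, this gives $\bV(s,\eta,\zeta)=\E[\sup_ij_i(\eta)]$. For constant $\eta=y$ it reads $V(s,y,\cdot)=\sup_ij_i(y)$, and (ii) follows.

\medskip\noindent\textbf{Step 3.} \emph{Proof of \textup{(i)}.}
Let $(\eta,\zeta),(\eta',\zeta')\in\HH_s$ be such that
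\[
\Theta=\big(\eta,\P(\zeta\in\cdot\,|\,\Fc^B_s)\big)\quad\text{and}\quad\Theta'=\big(\eta',\P(\zeta'\in\cdot\,|\,\Fc^B_s)\big)
\]
have the same law. Then $(\eta,\zeta)$ and $(\eta',\zeta')$ also have the same law. Fix an index $\iota$. For $k\ge1$, partition $\R^n\times\PP$ into countably many Borel sets $C_j$ of diameter at most $1/k$. There is an index $\iota_k$ with
\[
\P(\Theta'\in C_j,\ \iota_k=i)=\P(\Theta\in C_j,\ \iota=i)\qquad\text{for all }i,j .
\]
Indeed, if $s>0$ then $\Fc^B_s$ is atomless, so each event $\{\Theta'\in C_j\}$ can be split in the required proportions. If $s=0$, then $\iota$ is a.s.\ constant and we take $\iota_k=\iota$.

For bounded Lipschitz $\varphi$, the function $\hat\varphi(y,m)=\int\varphi(y,z)\,m(dz)$ is bounded and Lipschitz. Conditioning on $\Fc^B_s$,
\[
\E\big[\varphi(\eta',\zeta')1_{\{\iota_k=i\}}\big]-\E\big[\varphi(\eta,\zeta)1_{\{\iota=i\}}\big]
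=\E\big[\hat\varphi(\Theta')1_{\{\iota_k=i\}}\big]-\E\big[\hat\varphi(\Theta)1_{\{\iota=i\}}\big]=O(1/k).
\]
So $(\eta',\zeta',\iota_k)\to(\eta,\zeta,\iota)$ in law.

Each of these triples is independent of $(B^s,(\beta^i)_i)$. By Picard iteration, the associated gain therefore depends only on the law of the triple. By Skorokhod's theorem we may realize the triples on an auxiliary space, independently of $B$, so that they converge a.s. The initial data then converge in $L^q\times L^2$, since their law is fixed, and the controls converge for $\tilde\rho$. Appendix \ref{A:stab} yields
\[
\bV(s,\eta',\zeta')\ge\lim_{k\to\infty}\bJ(s,\eta',\zeta',\beta^{\iota_k})=\bJ(s,\eta,\zeta,\beta^\iota).
\]
By \eqref{index} and symmetry, $\bV(s,\eta',\zeta')=\bV(s,\eta,\zeta)$. \qed

\end{document}
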